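\documentclass[12pt,oneside,reqno]{amsart}

\title{A Short Proof of the Classification of Quasi-Hamiltonian Model Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,breaklinks, allcolors=blue]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
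\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\lat}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ty}[3]{\mathsf{#1}_{#2}^{(#3)}}
\newcommand{\fork}{\genfrac{}{}{0pt}{0}{1}{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\begin{abstract}
For a simple and simply connected compact Lie group, K.~Paulus and
B.~Van Steirteghem have listed the lattices that correspond, under
F.~Knop's classification, to multiplicity free (twisted) quasi-Hamiltonian
manifolds with surjective momentum map. We give a short proof of their
theorem. It uses neither the combinatorial theory of spherical varieties
nor any classification of such varieties. One computation of a tangent
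space gives three conditions on the lattice, and these conditions produce
the list.
\end{abstract}

\maketitle

\section{Introduction}

The regular functions on a \emph{model variety} of a complex reductive group
form the direct sum of all irreducible representations, each taken once; see
\cite{GZ} for the classical groups. This paper is about the counterpart of
these varieties in the quasi-Hamiltonian geometry of A.~Alekseev, A.~Malkin
and E.~Meinrenken \cite{AMM}.

Let $K$ be a simply connected compact Lie group with an automorphism $\tau$.
The momentum map of a quasi-Hamiltonian $K\tau$-manifold takes its values in
$K$ and is equivariant for the twisted conjugation
$k\cdot g=kg\tau(k)^{-1}$, see \cite{Mei,Knop}. A compact connected manifold
of this kind is \textbf{multiplicity free} when each of its nonempty
symplectic reductions is a point. F.~Knop \cite{Knop} classified the
multiplicity free manifolds $M$ by two invariants: a polytope inside the
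alcove of twisted conjugacy classes, and a lattice $\lat_M$ that records the
principal isotropy group.

\begin{defn}[\cite{PaVS}]
A \textbf{quasi-Hamiltonian model $K\tau$-space} is a compact connected
multiplicity free quasi-Hamiltonian $K\tau$-manifold whose momentum map is
onto.
\end{defn}

The polytope of a model space is the whole alcove, so the problem is to find
the possible lattices. Knop gave several in \cite[Proposition 2.7.2]{Knop}.
For simple $K$, the complete list was obtained by K.~Paulus and
B.~Van Steirteghem \cite{PaVS}; it is Theorem~\ref{thm:main} below. Their
proof, the only one we know of, has three layers. The first is the smoothness
criterion for weight monoids of G.~Pezzini and Van Steirteghem \cite{PeVS},
which rests on the classification of wonderful varieties and on a criterion of
R.~Camus. The second is the classification, derived from it in \cite{PPVS}, of
the lattices that are allowed at one vertex of the alcove. The third is a test
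of each of these candidates at the other vertices.

The proof given here needs none of these layers. Like \cite{PaVS}, it starts
from Knop's theorem, which turns the question into one about smooth affine
spherical varieties. We recall this in Section~\ref{sec:pre}. Beyond that and
standard representation theory, it uses only Luna's slice theorem and the
local structure theorem. In Section~\ref{sec:adapted} we compute one tangent
space with each of these two theorems. Comparing the answers gives three
necessary conditions on the lattice (Proposition~\ref{prop:nec}). In the same
section we construct by hand all the varieties needed for existence. In
Section~\ref{sec:proof} we reduce the linear relation among the affine simple
coroots modulo~$2$. This settles all but four series of affine root systems at
once, and in those four the three conditions are solved in a few lines each.

\subsection*{Notation}
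From now on $K$ is also simple, and its Lie algebra carries an invariant
scalar product. Varieties are complex and irreducible. For an algebraic group
$H$ we write $H^\circ$ for the identity component, $H'$ for the commutator
subgroup and $\fh$ for the Lie algebra. The group generated by a set $A$ of
vectors is $\Z A$ or $\la A\ra_\Z$. Arrows in Dynkin diagrams point to the
shorter root.

\subsection*{Acknowledgment}
Several ingredients come from earlier work. The terms \emph{adapted} and
\emph{admissible} are those of \cite{PaVS}. The conditions in
Proposition~\ref{prop:nec} were suggested by the spherical roots $2\al$ and
$\al+\beta$ and the ``part of a basis'' condition in \cite{PeVS,PPVS,PaVS}.
Multiplicity free actions in rank two were studied much earlier by T.~Delzant
\cite{Del}. Luna's theorem is also the starting point of \cite{KVS}, and the
passage to Levi subgroups is carried out as in I.~Losev's \cite[\S5]{Losev}.
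The varieties in Propositions~\ref{prop:split} and~\ref{prop:classical} are
known, see \cite{Kra,GZ}, \cite[\S1]{PeVS} and \cite[\S3]{PPVS}, and the idea
of placing model varieties at the vertices of the alcove is Knop's. What we
add is the direct proof of Proposition~\ref{prop:nec}, the parity argument,
and the observation that the three conditions suffice.

\section{Prerequisites and main result}\label{sec:pre}

Let $G$ be a connected reductive group with Borel subgroup $B$ and maximal
torus $T\subset B$. Let $P$ be the character lattice of $T$, let $P_+$ be the
set of dominant characters, and let $V(\lambda)$ be the irreducible module of
highest weight $\lambda\in P_+$. The \textbf{weight monoid} $\Gamma(X)$ of an
affine $G$-variety $X$ consists of the weights of the $B$-eigenvectors in
$\C[X]$. A normal affine $G$-variety is \textbf{spherical} if $B$ has a dense
orbit in it. By \cite{VK} this is equivalent to
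$\C[X]\cong\bigoplus_{\lambda\in\Gamma(X)}V(\lambda)$.

\begin{defn}
A subgroup $\lat\subset P$ is \textbf{$G$-adapted} if it has finite index and
$\lat\cap P_+=\Gamma(X)$ for some smooth affine spherical $G$-variety $X$. We
then say that $X$ \textbf{realizes} $\lat$.
\end{defn}

Normality gives $\Gamma(X)=\Z\Gamma(X)\cap\R_{\ge0}\Gamma(X)$. So $X$ realizes
$\lat$ exactly when $\Gamma(X)$ generates $\lat$ as a group and the dominant
chamber as a cone, which is the wording used in \cite{PaVS}.

We take the following description of twisted conjugacy classes from
\cite[Theorem 2.2.1]{Knop}. There are a $\tau$-stable maximal torus of $K$,
with Lie algebra $\ft$, and an affine root system $\Phi_\tau$ on
$\fa=\ft^\tau$, such that $\exp$ identifies an alcove $\A$ of $\Phi_\tau$ with
the set of twisted conjugacy classes. In the notation of \cite[\S4.8]{Kac},
the type of $\Phi_\tau$ is the type of $K$ with the superscript
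$\ord(\overline\tau)$, the order of $\tau$ modulo inner automorphisms.

Only the gradients of the simple affine roots will occur. We denote them by
$\al_0,\dots,\al_n\in\fa$ (in \cite{PaVS} they carry a bar), call them the
simple roots, and put
\[
S=\{\al_0,\dots,\al_n\},\qquad
\lat_\tau=\{\lambda\in\fa:\la\lambda,\al^\vee\ra\in\Z\text{ for all }\al\in S\}.
\]
Let $\sv_k$ be the vertex of $\A$ opposite the wall of $\al_k$, and let $G_k$
be the complexified stabilizer of $\exp(\sv_k)$ under twisted conjugation. It
is a connected semisimple group with character lattice $\lat_\tau$, simple
roots $S\setminus\{\al_k\}$ and dominant chamber $\R_{\ge0}(\A-\sv_k)$.

\begin{defn}
A subgroup of $\lat_\tau$ is \textbf{$K\tau$-admissible} if it is
$G_k$-adapted for $k=0,\dots,n$.
\end{defn}

When the polytope is $\A$, Knop's classification reads as follows.

\begin{thm}[{Knop \cite[Corollary 2.6.2]{Knop}}]\label{thm:knop}
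Up to isomorphism, a quasi-Hamiltonian model $K\tau$-space $M$ is determined
by $\lat_M$. The lattices that occur are exactly the $K\tau$-admissible ones.
\end{thm}

We use the usual numbering of $S$, as in \cite{PaVS}, and record what is
needed of it. Unless the type is $\ty A{2n}2$, the root $\al_0$ has Dynkin
label $1$, so that
\begin{equation}\label{eq:ZS}
\Z S=\la\al_1,\dots,\al_n\ra_\Z .
\end{equation}
In type $\ty An1$, the lattice $\lat_\tau$ has generators
$\eps_1,\dots,\eps_{n+1}$ with the single relation $\sum\eps_i=0$, and
$\al_i=\eps_i-\eps_{i+1}$ with indices modulo $n+1$. In three more series we
identify $\fa$ with $\R^n$, using an orthogonal basis $\eps_1,\dots,\eps_n$ of
vectors of equal length. There $\al_i=\eps_i-\eps_{i+1}$ for $0<i<n$, and:
\begin{equation}\label{eq:chains}
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|c|l}
\Phi_\tau&K&\al_0&\al_n&\lat_\tau\\ \hline
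\ty Cn1,\ n\ge2&\Sp(2n)&-2\eps_1&2\eps_n&\Z^n\\
\ty A{2n}2,\ n\ge1&\SU(2n+1)&-\eps_1&2\eps_n&\Z^n\\
\ty D{n+1}2,\ n\ge2&\Spin(2n+2)&-\eps_1&\eps_n&\Z^n+\Z(\frac12,\dots,\frac12)
\end{array}
\end{equation}

We can now state the theorem that is proved in Section~\ref{sec:proof}.

\begin{thm}[Paulus--Van Steirteghem \cite{PaVS}]\label{thm:main}
Let $\tau$ be an automorphism of the simple and simply connected compact Lie
group $K$. Under $M\mapsto\lat_M$, the isomorphism classes of
quasi-Hamiltonian model $K\tau$-spaces correspond bijectively to the following
subgroups $\lat$ of $\fa$.
\begin{center}\normalfont\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|p{4.4cm}|c|p{8.4cm}}
&$K$&$\ord(\overline\tau)$&$\lat$\\ \hline
1&\multicolumn{2}{l|}{every $(K,\tau)$ not of type $\ty A{2n}2$}&
$\{2\al_1,\dots,2\al_n\}\subset\lat\subset2\lat_\tau$\\ \hline
2&$\SU(n+1)$, $n\ge2$ even&1&$\{\al_1,\dots,\al_n\}\subset\lat\subset\lat_\tau$\\ \hline
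3&$\SU(n+1)$, $n\ge1$ odd&1&
$\la\al_2+\al_3,\dots,\al_{n-1}+\al_n,\ e\w_{n-1},\ r\w_{n-1}+\w_n\ra_\Z$\newline
for integers $e\ge1$, $e\mid\frac{n+1}2$ and $0\le r<e$\\ \hline
4&$\Sp(2n)$, $n\ge2$&1&$\lat_\tau$\\ \hline
5&$\SU(5)$&2&$\la\al_1,\al_2\ra_\Z$\\ \hline
6&$\SU(2n+1)$, $n\ge1$&2&$\lat_\tau$\\ \hline
7&$\SU(2n+1)$, $n\ge1$&2&$2\lat_\tau$\\ \hline
8&$\Spin(2n+2)$, $n\ge2$&2&$\la\al_1,\dots,\al_n\ra_\Z$\\ \hline
9&$\Spin(2n+2)$, $n\ge3$ odd&2&$\la\al_1+\al_2,\dots,\al_{n-1}+\al_n,\ 2\al_n\ra_\Z$\\ \hline
\end{tabular}
\end{center}
In row 3, $\w_1,\dots,\w_n$ is the basis dual to
$\al_1^\vee,\dots,\al_n^\vee$, and $\w_0=0$.
\end{thm}

\section{$G$-adapted lattices}\label{sec:adapted}

Throughout this section $G$, $B$, $T$ and $P$ are as at the beginning of
Section~\ref{sec:pre}. These are our two tools.

\begin{thm}[{Luna \cite[Corollaire 2, p.~98]{Luna}}]\label{thm:luna}
A smooth affine $G$-variety $X$ with $\C[X]^G=\C$ is isomorphic to
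$G\times^HV$ for a reductive subgroup $H\subset G$ and an $H$-module $V$.
\end{thm}

This applies to smooth affine spherical varieties. Moving the base point of
$G/H$ replaces $(H,V)$ by a conjugate pair.

\begin{thm}[{Local structure theorem \cite{BLV}, \cite[Theorem 2.3]{Knop94}}]
\label{thm:lst}
Let $X$ be a normal affine $G$-variety and $f\in\C[X]$ a $B$-eigenvector of
weight $\mu$. Let $L\supset T$ be the Levi subgroup whose simple roots are
those orthogonal to $\mu$, and let $N$ be the unipotent radical of the
parabolic subgroup $LB$. Then $X_f=\{f\ne0\}$ has a closed $L$-stable
subvariety $Z$ for which the action map $N\times Z\to X_f$ is an isomorphism.
\end{thm}

In this situation $Z$ is smooth if $X$ is, and $Z$ is spherical for $L$ if and
only if $X$ is spherical for $G$. From $\C[Z]=\C[X]^N[f^{-1}]$ we get
\begin{equation}\label{eq:loc}
\Gamma(Z)=\Gamma(X)+\Z\mu .
\end{equation}

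\begin{lem}\label{lem:basic}
Let $X$ be a smooth affine $G$-variety.
\begin{enumerate}[(a)]
\item\label{b:dim} If $\Z\Gamma(X)$ has finite index in $P$, then $X$ is
spherical if and only if $\dim X=\dim B$.
\item\label{b:levi} If $X$ realizes $\lat$, then the Levi subgroup $L$ of any
set of simple roots occurs in Theorem~\ref{thm:lst}, and the $L$-variety $Z$
realizes $\lat$.
\item\label{b:HV} If $X=G\times^HV$ realizes $\lat$, then $H^\circ\subset G'$,
the group $H^\circ$ has a dense orbit in $V$, and $\dim V=\dim H-\dim G/B$.
\end{enumerate}
\end{lem}

\begin{proof}
For \ref{b:dim}, take $\mu\in\Gamma(X)$ orthogonal to no simple root. Then
$L=T$ acts on $Z$ with finite kernel by \eqref{eq:loc}. It therefore has a
dense orbit if and only if $\dim Z=\dim T$.

For \ref{b:levi}, take $\mu\in\lat\cap P_+$ orthogonal to precisely the given
simple roots. By \eqref{eq:loc}, $\Gamma(Z)$ is the set of $L$-dominant
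elements of $\lat$.

For \ref{b:HV}, note that every character of $G$ has a positive multiple
$\chi$ with $\pm\chi\in\Gamma(X)$. The product of the two eigenfunctions is a
nonzero constant. So they vanish nowhere and $\chi$ is trivial on $H$. Hence
$H^\circ\subset G'$. The dense $G$-orbit of $X$ meets the fiber $V$ in a dense
$H$-orbit, so $H^\circ$ has a dense orbit as well. The formula for $\dim V$
follows from \ref{b:dim}.
\end{proof}

\begin{defn}
Given $\lat$, we call a simple root $\al$ \textbf{even} if
$\la\lat,\al^\vee\ra\subset2\Z$, and \textbf{odd} otherwise.
\end{defn}

The next proposition is the main step.

\begin{prop}\label{prop:nec}
Let $\lat$ be $G$-adapted, and let $\al$ and $\beta$ be simple roots.
\begin{enumerate}[label={\textup{(C\arabic*)}}]
\item\label{C1} If $\al$ is even, then $2\al\in\lat$.
\item\label{C2} If $I$ is a set of pairwise orthogonal odd simple roots, then
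the map $\lat\to\Z^I$,
$\lambda\mapsto(\la\lambda,\gamma^\vee\ra)_{\gamma\in I}$ is surjective.
\item\label{C3} If $\al$ is odd, $\la\beta,\al^\vee\ra=-1$ and
$\la\al,\beta^\vee\ra\in\{-1,-2\}$, then $\al+\beta\in\lat$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $X$ realize $\lat$. Take $L$, $N$ and $Z$ as in
Lemma~\ref{lem:basic}\ref{b:levi} for the set $\{\al\}$, and write
$Z=L\times^RE$ by Theorem~\ref{thm:luna}. By Lemma~\ref{lem:basic}\ref{b:HV},
$R^\circ$ is a reductive subgroup of the three-dimensional group $L'$, and
$\dim E=\dim R-1$. This leaves two possibilities.

\emph{Either $R^\circ$ is a maximal torus of $L'$ and $Z=L/R$.} Then
$\lambda\in\Gamma(Z)$ if and only if the $L$-module $V(\lambda)^*$ has a
nonzero $R$-fixed vector. Such a vector has weight zero for $L'$, which forces
$\la\lambda,\al^\vee\ra\in2\Z$. So $\al$ is even. The group $R$ acts on its
Lie algebra $\C h$ by signs, so it fixes $h^2\in S^2\fl'=V(2\al)\oplus\C$. As
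$h^2$ is not $L$-invariant and $V(2\al)$ is self-dual, $2\al\in\lat$.

\emph{Or $R^\circ=L'$ and $\dim E=2$.} Since $L'$ has a dense orbit in $E$, we
have $L'\cong\SL(2)$ and $E$ is its standard module. The restriction
$\C[Z]\to\C[E]$ is onto, so the standard module occurs in $\C[Z]$. So $\al$ is
odd.

This proves \ref{C1}. From now on let $\al$ be odd, so that $R^\circ=L'$. The
group $R$ fixes the point $z=[1,0]\in Z\subset X$. Write $X=G\times^HV$, with
the image of $z$ as the base point of $G/H$. Then $R\subset H$, and the two
descriptions $G\times^HV$ and $N\times Z$ of a neighborhood of $z$ give
isomorphisms of $R$-modules
\begin{equation}\label{eq:key}
\fg/\fh\oplus V\ \cong\ T_zX\ \cong\ \fn\oplus\fl/\fl'\oplus E .
\end{equation}

To prove \ref{C2} we may assume, by Lemma~\ref{lem:basic}\ref{b:levi}, that
$I$ is the set of all simple roots of $G$. For $\al\in I$ the group
$G_\al:=L'$ is then normal in $G$. It lies in $H$ and acts trivially on
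$\fg/\fh$, $\fn$ and $\fl/\fl'$. By \eqref{eq:key},
$V=V^{G_\al}\oplus V_\al$, where $V_\al$ is the standard $G_\al$-module.
Because $G_\al$ is normal, these conclusions do not depend on the base point,
so they hold for all $\al\in I$ with the same pair $(H,V)$. For
$\gamma\ne\al$, the group $G_\gamma$ commutes with $G_\al$. It therefore acts
on $V_\al$ by scalars, and hence trivially. The $G'$-module
$V_\al^*\subset\C[V]$ occurs in $\C[X]$, since $\C[X]\to\C[V]$ is onto. Thus
some $\lambda\in\lat$ satisfies $\la\lambda,\al^\vee\ra=1$ and
$\la\lambda,\gamma^\vee\ra=0$ for all $\gamma\in I\setminus\{\al\}$. This
gives \ref{C2}.

To prove \ref{C3} we may likewise assume that $\al$ and $\beta$ are the only
simple roots. Then $\fg'$ is $\mathfrak{sl}(3)$ or $\mathfrak{sp}(4)$. The
$L$-module $F=\fg_\beta\oplus\fg_{\al+\beta}$ is irreducible of highest weight
$\al+\beta$, and $\fn$ is $F$ or $F\oplus\fg_{\al+2\beta}$. Let $W$ be the sum
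of the nontrivial irreducible $L'$-submodules of $\fg/\fh$. It is an
$R$-module, and
\begin{equation}\label{eq:W}
W\text{ is a direct summand both of }F\oplus F^*\text{ and of }F\oplus E.
\end{equation}
The first claim holds because $\fg/\fh$ is a quotient of $\fg/\fl'$, and the
second by \eqref{eq:key}. In particular $\dim W\in\{0,2,4\}$.

Since $H$ is reductive, $\fg/\fh$ carries a nondegenerate $H$-invariant
symmetric bilinear form. It remains nondegenerate on $W$. The standard module
of $\SL(2)$ has no such form, so $\dim W\ne2$.

If $W=0$, then $\fh$ contains $\fl'$ and $\fg_{\pm\beta}$. By
Lemma~\ref{lem:basic}\ref{b:HV} we get $\fh=\fg'$, and $V$ is a $\fg'$-module
without trivial summands, of dimension $5$ for $\mathfrak{sl}(3)$ and $6$ for
$\mathfrak{sp}(4)$. This is impossible: within these bounds, a nontrivial
irreducible module has dimension $3$ for $\mathfrak{sl}(3)$, and $4$ or $5$
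for $\mathfrak{sp}(4)$.

So $\dim W=4$, and \eqref{eq:W} gives $E^*\cong F$ as $R$-modules. By
Frobenius reciprocity, $\Hom_L(F,\C[Z])=\Hom_R(F,\C[E])\ne0$. Hence
$\al+\beta\in\Gamma(Z)\subset\lat$.
\end{proof}

We turn to existence, where two simple facts will be used freely.

\begin{rem}\label{rem:ops}
\begin{enumerate}[(a),wide]
\item\label{r:isog} For semisimple $G$, whether $\lat\subset P$ is adapted
depends only on $\lat$ and the simple roots. Indeed, actions lift to covering
groups, and a central subgroup on which $\lat$ is trivial acts trivially on a
variety realizing $\lat$.
\item\label{r:quot} Suppose $X$ realizes $\lat$, and a finite group acts
freely on $X$, commuting with $G$. Then the quotient is smooth, affine and
spherical. Its weight monoid consists of those $\lambda\in\Gamma(X)$ for which
the finite group acts trivially on $V(\lambda)\subset\C[X]$.
\end{enumerate}
\end{rem}

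The first construction is the split case of the Cartan--Helgason theorem.

\begin{prop}\label{prop:split}
Let $G$ be semisimple and $\lat\subset P$ a subgroup. If every simple root
$\al$ is even and satisfies $2\al\in\lat$, then $\lat$ is $G$-adapted.
\end{prop}

\begin{proof}
The group $\frac12\lat$ lies between the root lattice and the weight lattice,
so by Remark~\ref{rem:ops}\ref{r:isog} we may assume $\lat=2P$. Let $\theta$
be a Chevalley involution of $G$, with $\theta(t)=t^{-1}$ on $T$. Then
$G^\theta$ is reductive of dimension $\dim G/B$, so $X=G/G^\theta$ is smooth
and affine of dimension $\dim B$. As $B\cap G^\theta=\{t\in T:t^2=1\}$, the
$B$-orbit of the base point is dense and $\Gamma(X)\subset2P$. Conversely, let
$v\in V(\lambda)$ be a highest and $\eta\in V(\lambda)^*$ a lowest weight
vector. Then $gG^\theta\mapsto\la g\theta(g)^{-1}\eta,v\ra$ is a nonzero
$B$-eigenfunction of weight $2\lambda$.
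\end{proof}

In the second construction, $\eps_j$ is the weight of the $j$-th standard
basis vector, and $\hgt\lambda$ is the sum of the coefficients of $\lambda$
with respect to the simple roots.

\begin{prop}\label{prop:classical}
Let $G$ be $\SL(n+1)$, $\SO(2n+1)$ or $\Sp(2n,\C)$, with $n\ge1$. Then $P$ is
realized by a variety $X_G$. Moreover:
\begin{enumerate}[(a)]
\item\label{c:slodd} For $G=\SL(2m+1)$, every subgroup of $P$ containing the
roots is adapted.
\item\label{c:sleven} For $G=\SL(2m)$, let $e\mid m$ and $s\in\Z$. Define
$\varphi:P\to\Z/e\Z$ by $\varphi(\eps_j)=s$ for odd $j$ and
$\varphi(\eps_j)=1-s$ for even $j$. Then $\ker\varphi$ is adapted.
\item\label{c:so} For $G=\SO(2n+1)$, there is a $G$-equivariant involution
$\iota$ of $X_G$ without fixed points which acts on
$V(\lambda)\subset\C[X_G]$ by $(-1)^{\hgt\lambda}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\C^d$ be the defining module, with its standard basis $u_1,\dots,u_d$,
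and let $B$ be upper triangular as usual. Let $Y$ be the space of pairs
$(\sigma,v)$, where $\sigma$ is an alternating $2$-form and $v$ a linear form
on $\C^d$. Put
\[
\Omega_{2k}=\sigma^k,\qquad \Omega_{2k+1}=v\wedge\sigma^k,\qquad
f_j(\sigma,v)=\Omega_j(u_1,\dots,u_j).
\]
Then $f_j\in\C[Y]$ is a $B$-eigenvector of weight $\eps_1+\dots+\eps_j$, and
for $j=1,\dots,n$ these weights generate $P_+$. By
Lemma~\ref{lem:basic}\ref{b:dim} it is enough to find a smooth affine
$G$-variety $X_G$ of dimension $\dim B$, with an equivariant map to $Y$, on
which none of $f_1,\dots,f_n$ vanishes identically. For the first two groups
the modules $\bigwedge^j(\C^d)^*$ are irreducible, so there it suffices that
no $\Omega_j$ with $j\le n$ vanishes identically.

\emph{For $G=\SL(d)$,} let $X_G=\{f_d=1\}\subset Y$. By the normal form of
alternating forms, this is $\SL(d)/\Sp(d-1,\C)$ for odd $d$ and
$\SL(d)/\Sp(d,\C)\times(\C^d)^*$ for even $d$. Its dimension is
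$\dim Y-1=\dim B$, and $\Omega_1,\dots,\Omega_d$ are nonzero wherever
$v\neq0$. For odd $d$ the center of $G$ acts freely, since $v\ne0$ on $X_G$.
Dividing by its subgroups gives \ref{c:slodd}. For $d=2m$, let the $e$-th
roots of unity act by $(\sigma,v)\mapsto(\zeta\sigma,\zeta^sv)$. This action
preserves $X_G$ since $e\mid m$, and it is free since $\sigma\ne0$. The
substitution multiplies $f_j$ by $\zeta^{\varphi(\eps_1+\dots+\eps_j)}$, so
the quotient realizes $\ker\varphi$. This gives \ref{c:sleven}.

\emph{For $G=\SO(2n+1)$,} choose linear coordinates in which the quadratic
form is $y_0^2+\sum_{i=1}^ny_iy_{-i}$. Let $X_G$ be the orbit of the pair
$(\sum_i y_i\wedge y_{-i},\,y_0)$. At this pair $\Omega_1,\dots,\Omega_d$ are
nonzero. Its stabilizer is $\GL(n)$, so $X_G$ is affine of dimension
$n^2+n=\dim B$. The substitution $y_i\leftrightarrow y_{-i}$,
$y_0\mapsto(-1)^ny_0$ belongs to $G$. Hence
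$\iota(\sigma,v)=(-\sigma,(-1)^nv)$ preserves $X_G$, and it has no fixed point
there. With $f_0=1$, it multiplies $f_j/f_{j-1}$ by
$(-1)^{n+1-j}=(-1)^{\hgt\eps_j}$. This gives \ref{c:so}.

\emph{For $G=\Sp(2n,\C)$,} write $\C^{2n}=W_1\perp W_2$ with $\dim W_1=2a$ and
$\dim W_2=2b$, where $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$. Let
$\sigma_0$ be the symplectic form of $W_1$, extended by zero, and put
\[
X_G=G\times^{\Sp(W_1)\times\Sp(W_2)}W_2^*\longrightarrow Y,\qquad
[g,v]\mapsto g\cdot(\sigma_0,v).
\]
The dimension is $4ab+2b=n^2+n=\dim B$. Let $(p_i,q_i)$ and $(p_i',q_i')$ be
symplectic bases of $W_1$ and $W_2$. Given $j\le n$, put
$k=\lfloor j/2\rfloor$ and consider the vectors $p_i+p_i'$ and $q_i-q_i'$ for
$i\le k$, together with $p'_{k+1}$ if $j$ is odd. The form
$\Omega_j(\sigma_0,v)$ is nonzero on these $j$ vectors, provided we choose
$v(p'_{k+1})\ne0$ when $j$ is odd. They span an isotropic subspace, so by
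Witt's theorem an element of $G$ moves them to $u_1,\dots,u_j$. Hence $f_j$
does not vanish identically on $X_G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Theorem~\ref{thm:knop} we must show that the table lists the
$K\tau$-admissible lattices. Each of \ref{C1}, \ref{C2} and \ref{C3} concerns
a subdiagram of finite type, and every such subdiagram of $S$ lies in some
$S\setminus\{\al_k\}$. So an admissible lattice satisfies the three conditions
for all of $S$.

\emph{From now on $\lat$ is any subgroup of $\lat_\tau$ satisfying
\ref{C1}--\ref{C3} for $S$.} We show that $\lat$ is in the table, and along
the way that every entry of the table is admissible.

Suppose first that all simple roots are even. By \ref{C1},
$2\Z S\subset\lat\subset2\lat_\tau$. Conversely, every such lattice is
admissible by Proposition~\ref{prop:split}. Outside type $\ty A{2n}2$ this is
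row~1, by \eqref{eq:ZS}. In type $\ty A{2n}2$ we have $\Z S=\Z^n=\lat_\tau$,
and we get row~7. \emph{We may thus assume that some simple root is odd.}

The \emph{colabels} are the coprime positive integers $c_\al$ with
$\sum_{\al\in S}c_\al\al^\vee=0$. They are the labels of the dual diagram in
\cite[\S4.8]{Kac}. They equal $(1,2,\dots,2)$ in type $\ty A{2n}2$ and
$(1,2,\dots,2,1)$ in type $\ty D{n+1}2$. In types $\ty An1$ and $\ty Cn1$ they
are all $1$. Table~\ref{tab} shows the other types.

\begin{table}[ht]
\caption{Colabels outside the series $\ty An1$, $\ty Cn1$, $\ty A{2n}2$,
$\ty D{n+1}2$.}\label{tab}
\renewcommand{\arraystretch}{2.1}
$\begin{array}{ll|ll}
\ty Bn1\ (n\ge3)&\fork>2-\cdots-2\Rightarrow1&
\ty F41&1-2-3\Rightarrow2-1\\
\ty A{2n-1}2\ (n\ge3)&\fork>2-\cdots-2\Leftarrow2&
\ty E62&1-2-3\Leftarrow4-2\\
\ty Dn1\ (n\ge4)&\fork>2-\cdots-2<\fork&
\ty G21&1-2\Rrightarrow1\\
\ty E71&1-2-3-\overset{\substack{2\\|}}{4}-3-2-1&
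\ty D43&1-2\Lleftarrow3\\
\ty E81&1-2-3-4-5-\overset{\substack{3\\|}}{6}-4-2&
\ty E61&1-2-\overset{\substack{1\\|\\2\\|}}{3}-2-1
\end{array}$
\end{table}

\begin{lem}\label{lem:parity}
\begin{enumerate}[(a)]
\item\label{p:simple} Simple roots joined by a simple edge have the same
parity.
\item\label{p:double} Suppose $\al\Rightarrow\beta$ is a double edge and
$\beta$ is joined to $\gamma$ by a simple edge. If $\al$ is odd, then so are
$\beta$ and $\gamma$.
\item\label{p:label} Outside the types $\ty An1$ and $\ty Cn1$, a simple root
with odd colabel is even.
\end{enumerate}
\end{lem}

\begin{proof}
If $\al$ is odd and joined to $\beta$ by a simple edge, then
$\al+\beta\in\lat$ by \ref{C3}, and $\la\al+\beta,\beta^\vee\ra=1$. This
proves \ref{p:simple}. In \ref{p:double} we again have $\al+\beta\in\lat$, and
$\la\al+\beta,\gamma^\vee\ra=-1$. So $\gamma$ is odd, and then so is $\beta$.

For \ref{p:label}, let $I$ be the set of odd simple roots with odd colabel. In
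the types considered, no two odd colabels are adjacent, so \ref{C2} applies to
$I$. But every $\lambda\in\lat$ satisfies
\[
\sum_{\al\in I}\la\lambda,\al^\vee\ra\equiv
\sum_{\al\in S}c_\al\la\lambda,\al^\vee\ra=0\pmod2 .
\]
Hence $I$ is empty.
\end{proof}

\subsection*{Case: $\Phi_\tau$ is in Table~\ref{tab}}
Apart from the long roots of $\ty A{2n-1}2$ and $\ty E62$, every node has an
odd colabel or is linked to such a node by simple edges. All these roots are
even by Lemma~\ref{lem:parity}\ref{p:simple} and~\ref{p:label}. The remaining
long roots are then even by Lemma~\ref{lem:parity}\ref{p:double}
and~\ref{p:simple}. So no root is odd, and row~1 is the complete answer.

\subsection*{Case: $\Phi_\tau$ is of type $\ty An1$}
All simple roots are odd, by Lemma~\ref{lem:parity}\ref{p:simple}. By
\ref{C3}, $\lat$ contains the group $\Sigma$ generated by the elements
$\al_i+\al_{i+1}=\eps_i-\eps_{i+2}$, with $i$ modulo $n+1$. (For $n=1$ both
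claims hold because $\al_0=-\al_1$.) The shift $\eps_i\mapsto\eps_{i+1}$
permutes $S$ cyclically. So a shift-stable family of lattices consists of
admissible ones as soon as all its members are adapted to $G_0=\SL(n+1)$.

Let $n$ be even. Then
$\al_0=-(\al_1+\al_2)-\dots-(\al_{n-1}+\al_n)\in\Sigma$, so $\Sigma=\Z S$ and
$\lat$ is in row~2. This family is shift-stable, and its members are
admissible by Proposition~\ref{prop:classical}\ref{c:slodd}.

Let $n+1=2m$. Put $\delta(\sum x_i\eps_i)=x_1-x_2+x_3-\cdots$. This is the
pairing with $\al_1^\vee+\al_3^\vee+\dots+\al_n^\vee$, so \ref{C2} gives
\begin{equation}\label{eq:A}
\Sigma\subset\lat\subset\lat_\tau\quad\text{and}\quad\delta(\lat)=\Z .
\end{equation}
The family \eqref{eq:A} is shift-stable. The group $\lat_\tau/\Sigma$ is
generated by $\eps_n$ and $\eps_{n+1}$, with the single relation
$m(\eps_n+\eps_{n+1})=0$. Since $\w_n=-\eps_{n+1}$ and
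$\w_{n-1}=-\eps_n-\eps_{n+1}$, we have
\[
\lat_\tau/\Sigma=\Z\,\w_n\oplus(\Z/m\Z)\,\w_{n-1},
\]
and $\delta$ is the first coordinate. The solutions of \eqref{eq:A} are
therefore the distinct lattices
\[
\lat_{e,r}=\Sigma+\la e\w_{n-1},\ r\w_{n-1}+\w_n\ra_\Z,\qquad
e\mid m,\quad 0\le r<e .
\]
These are the lattices of row~3. For $n=1$ this is clear. For $n\ge3$, the
group $\Sigma$ is generated by the $\al_i+\al_{i+1}$ with $1\le i<n$. Modulo
those with $i\ge2$, the relation $\sum\eps_i=0$ reads
$\al_1+\al_2\equiv m\w_{n-1}$, so the generator $\al_1+\al_2$ of $\lat_{e,r}$
is redundant.

Finally, take $s=r+1$ in Proposition~\ref{prop:classical}\ref{c:sleven}. Then
$\varphi(\Sigma)=0$, $\varphi(\w_{n-1})=-1$ and $\varphi(\w_n)=r$. So
$\lat_{e,r}=\ker\varphi$, and all these lattices are admissible.

\subsection*{Case: $\Phi_\tau$ is of type $\ty Cn1$, $\ty A{2n}2$ or $\ty D{n+1}2$}
We use the coordinates \eqref{eq:chains}. Removing $\al_k$ cuts $S$ into two
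possibly empty parts. With respect to the ordered bases
$(-\eps_k,\dots,-\eps_1)$ and $(\eps_{k+1},\dots,\eps_n)$, each part is the
standard set of simple roots of an odd special orthogonal group or of a
symplectic group. The product of these two groups has character lattice
$\Z^n$. It is realized by the product of the two varieties from
Proposition~\ref{prop:classical}, where an empty part contributes a point.
Hence \emph{$\Z^n$ is admissible}. This accounts for rows 4, 6 and~8.

We now determine $\lat$. Call $\al_1,\dots,\al_{n-1}$ the \emph{inner} roots.
They all have the same parity. If they are odd, then \ref{C3} gives
\begin{equation}\label{eq:inner}
\eps_i-\eps_{i+2}\in\lat\qquad(1\le i\le n-2).
\end{equation}
Note also that a simple root $\pm2\eps_j$ is odd exactly when some element of
$\lat$ has an odd $j$-th coordinate.

\smallskip
\emph{Type $\ty Cn1$.} Let $n=2$. As $\al_1^\vee=-\al_0^\vee-\al_2^\vee$, one
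of $\al_0$ and $\al_2$ is odd. Either way, \ref{C3} gives
$\eps_1+\eps_2\in\lat$. Then both are odd, and $\lat=\Z^2$ by \ref{C2}.

Let $n\ge3$. The inner roots are odd by
Lemma~\ref{lem:parity}\ref{p:simple} and~\ref{p:double}. By \eqref{eq:inner}
the root $\al_n$ is odd, so $\eps_{n-1}+\eps_n\in\lat$ by \ref{C3}. This
element and those in \eqref{eq:inner} generate the kernel of
$\delta(x)=x_1-x_2+x_3-\cdots$ on $\Z^n$. As $\delta$ is the pairing with the
sum of the $\al_i^\vee$ with odd index $i$, \ref{C2} gives $\delta(\lat)=\Z$.
Hence $\lat=\Z^n$.

\smallskip
\emph{Type $\ty A{2n}2$.} The root $\al_0$ is even. If $n=1$, then $\al_1$ is
odd and $\lat=\Z$ by \ref{C2}. Let $n\ge2$, and suppose that the inner roots
are odd. Then $\eps_2=-(\al_0+\al_1)\in\lat$ by \ref{C3}. This (for $n=2$) or
\eqref{eq:inner} (for $n\ge3$) shows that $\al_n$ is odd, so
$\eps_{n-1}+\eps_n\in\lat$. Together with \eqref{eq:inner} these two elements
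generate $\Z^n$, so $\lat=\Z^n$.

Suppose instead that the inner roots are even. Then $\al_n$ is odd, and $n=2$
by Lemma~\ref{lem:parity}\ref{p:double}. By \ref{C1} and \ref{C3}, $\lat$
contains $2\eps_1$ and $\eps_1+\eps_2$. As $\al_1$ is even,
\[
\lat=\{x\in\Z^2:x_1+x_2\text{ is even}\}=\la\al_1,\al_2\ra_\Z ,
\]
which is row~5. This lattice is admissible. For $G_0$ it is the root lattice
of type $\mathsf B_2$, realized by $X_{\SO(5)}$. For $G_1$ it is realized by
the quotient of $X_{\SO(3)}\times\C^2$ by the free involution $(\iota,-1)$.
For $G_2$, Proposition~\ref{prop:split} applies.

\smallskip
\emph{Type $\ty D{n+1}2$.} The roots $\al_0$ and $\al_n$ are even by
Lemma~\ref{lem:parity}\ref{p:label}. Hence $\lat\subset\Z^n=\Z S$ and the
inner roots are odd. By \ref{C1} and \ref{C3}, $\lat$ contains $2\al_n$ and
$\al_i+\al_{i+1}$ for $0\le i<n$. So all simple roots have the same class in
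$\Z S/\lat$, and this class has order at most $2$. Thus either $\lat=\Z^n$, or
$\lat$ is the kernel of a homomorphism $\psi:\Z S\to\Z/2\Z$ with
$\psi(\al_i)=1$ for all~$i$.

The relations among the simple roots are the multiples of
$\al_0+\dots+\al_n=0$. So $\psi$ exists if and only if $n$ is odd, and then
its kernel is the lattice of row~9. For every $k$, the map $\psi$ is the
height modulo $2$ with respect to $S\setminus\{\al_k\}$. By
Proposition~\ref{prop:classical}\ref{c:so}, $\ker\psi$ is realized for $G_k$
by the quotient of $X_{\SO(2k+1)}\times X_{\SO(2n-2k+1)}$ by the free
involution $(\iota,\iota)$, where a factor of rank $0$ is omitted. So row~9 is
admissible, and Theorem~\ref{thm:main} is proved. \qed

\begin{rem}
The proof gives a description that is independent of the type: a subgroup of
$\lat_\tau$ is $K\tau$-admissible if and only if it satisfies
\ref{C1}--\ref{C3} for $S$.
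\end{rem}

\end{document}
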